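\documentstyle[11pt]{article}
\newtheorem{sect}{}[section]
\begin{document}

\title{Minimal Palettes for Fox Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For odd $n$, every effective Fox $n$-coloring of a link is shown to be
carried by Reidemeister moves to a coloring by one fixed set of
$\lfloor \log_2 n\rfloor+2$ colors. The strands that lie over an under-arc
are read as a word, and the moves between such
words are realized by isotopies. As an application, the minimum number of
colors is determined for every knot and every modulus, and a conjecture of
Lopes and Matias is proved.
\end{abstract}

\section{Introduction}

A Fox coloring labels the arcs of a knot diagram by residues modulo $n$ so
that, at each crossing, the two under-arcs add up to twice the over-arc.
Harary and Kauffman \cite{HK} introduced the least number of colors in a
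non-constant coloring, taken over all diagrams of the knot (see also
\cite{KL}). Lopes and Matias \cite{LM} conjectured that, for a link of non-zero
determinant, this number depends only on the least prime $p$ that divides both
$n$ and the determinant. For odd $p$ it is at least
$\lfloor\log_2p\rfloor+2$ \cite{NNS1,IM}, and this bound is attained by some
virtual knot \cite{NNS1}. It was shown to be attained by all $p$-colorable
knots for $p=5$ \cite{Satoh}, $7$ \cite{Oshiro}, $11$ \cite{NNS3},
$13$ \cite{BL,EK}, $17$ \cite{AEL}, and $19$ \cite{HZ}. Effective
$9$-colorings were treated in \cite{NNS2}. Those proofs remove colors one at a
time, by an analysis special to the modulus. For a general prime, the best
upper bound that we know of is $p-3$ \cite{Lopes}.

A different view of colored diagrams was developed by Carter, Kamada, and
Saito \cite{CKS}, following \cite{FRS}. There a diagram represents a cycle in
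quandle homology, an under-arc together with the strands above it is a shadow
colored $0$-knot diagram, and homologous diagrams are related by a short list
of moves. We use similar moves on words to trade each under-passage for one whose colors
lie in a prescribed small set. The moves may
change the knot. We perform them by isotopy, with the help of
a bundle of fingers drawn out of the knot itself. It follows that the lower
bound is attained by every $p$-colorable knot, for every odd prime $p$
(Theorems~\ref{main} and~\ref{mincol}).

Section~\ref{defsec} introduces the set of colors and recalls the lower bound.
Shadow colored words and their moves are the subject of
Section~\ref{wordsec}. The moves are converted to isotopies in
Section~\ref{cablesec}, and the required diagrams are built in
Section~\ref{repsec}. The minimum number of colors is computed in
Section~\ref{minsec}.

\section{Definitions of Colorings and Palettes} \label{defsec}

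\begin{sect}{\bf Definition.\/} {\rm
The {\it dihedral quandle\/} $R_n$ is ${\bf Z}_n$ with the operation
$a*b=2b-a$. It satisfies
$$a*a=a,\qquad (a*b)*b=a,\qquad (a*b)*c=(a*c)*(b*c).$$
Link diagrams are drawn on a closed connected oriented surface $F$. The
classical case is $F=S^2$. An {\it $n$-coloring\/} assigns elements of $R_n$
to the arcs so that an arc colored $a$ continues as an arc colored $a*b$ after
it passes under an arc colored $b$. {\it Integer colorings\/} are defined by
the same formula. A Reidemeister move carries a coloring to the unique
coloring that agrees with it away from the move.

An $n$-coloring is {\it effective\/} if the differences of its colors generate
${\bf Z}_n$. For prime $n$ this says that it is not constant. The least number
of colors in a non-constant $n$-coloring of a diagram of $L$ is denoted by
${\rm mincol}_n(L)$.
}\end{sect}

\begin{sect}{\bf Remark.\/} \label{generate} {\rm
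We have $(a*x)*y=a+2(y-x)$. So if $n$ is odd and a coloring is effective, then
every element of $R_n$ has the form $(\cdots(x*y_1)*\cdots)*y_l$, where
$x,y_1,\dots,y_l$ are colors of the diagram.
}\end{sect}

\begin{sect}{\bf Definition.\/} \label{palette} {\rm
Let $n\ge3$ be odd, and let $2^{r-1}<n<2^r$. Put
$$s_0=0,\qquad s_j=\left\lceil n/2^{\,r+1-j}\right\rceil\quad(1\le j\le r+1),
\qquad m=s_r=(n+1)/2 .$$
Thus $s_1=1$, $s_2=2$, and $s_{r+1}=n$. The {\it palette\/} is the subset
$$S=\{s_0,s_1,\dots,s_r\}\subset R_n .$$
It has $r+1=\lfloor\log_2n\rfloor+2$ elements. Since
$s_j=\lceil s_{j+1}/2\rceil$, there are $e_j\in\{0,1\}$ with
$s_{j+1}=2s_j-e_j$. In $R_n$ this reads
\begin{equation} \label{chain}
e_j*s_j=s_{j+1}\quad(1\le j\le r-1),\qquad\qquad 1*m=0 .
\end{equation}
This notation is fixed through Section~\ref{repsec}.
}\end{sect}

\begin{sect}{\bf Examples.\/} {\rm
For $n=7$ the palette is $\{0,1,2,4\}$, the set used in \cite{Oshiro}. For
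$n=23$ it is $\{0,1,2,3,6,12\}$, and for $n=31$ it is $\{0,1,2,4,8,16\}$.
}\end{sect}

The next lemma is the known lower bound \cite{NNS1,IM}. A proof is included for
completeness.

\begin{sect}{\bf Lemma.\/} \label{lower}
Suppose that every integer coloring of the diagram $D$ is constant. If $D$ has
an effective $q$-coloring with $k$ colors, where $q\ge2$, then $q\le2^{k-1}$.
\end{sect}
{\it Proof.\/}
Let the colors be $c_1,\dots,c_k$. A crossing with over-color $c_i$ and
under-colors $c_h,c_j$ gives the equation $X_h+X_j-2X_i=0$. An integer
solution of this system is an integer coloring of $D$, and so it is constant.
Hence, after we set $X_k=0$, some $k-1$ of the equations have a square
coefficient matrix $A$ with $\det A\ne0$. Modulo $q$, the matrix $A$
annihilates the vector $(c_i-c_k)_{i<k}$, whose entries generate ${\bf Z}_q$.
Therefore $q$ divides $\det A$.

Write each equation as $(X_h-X_i)+(X_j-X_i)$, and expand the determinant along
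all the rows. Then $\det A$ is a sum of $2^{k-1}$ minors of incidence matrices
of directed graphs. Each such minor is $0$ or $\pm1$. $\Box$

\section{Shadow Colored Words} \label{wordsec}

\begin{sect}{\bf Definition.\/} {\rm
A {\it word\/} is a finite sequence $u=t_1t_2\cdots t_l$ of elements of $S$.
Juxtaposition always means concatenation. For $a\in R_n$, put $a_0=a$,
$a_i=a_{i-1}*t_i$, and $a*u=a_l$. We call $a_0,\dots,a_l$ the {\it shadow
colors\/} of $(a,u)$. The pair $(a,u)$ {\it lies on the palette\/} if all of
them are in $S$.

Let $T(a,u)$ be the following colored tangle in a rectangle. There are $l$
vertical strands, colored $t_1,\dots,t_l$ from left to right. One horizontal
strand enters at the left with color $a$ and runs beneath all of them. Its
arcs carry the shadow colors. With the crossings as vertices, the horizontal
strand is an unoriented piece of a shadow colored $0$-knot diagram in the
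sense of \cite{CKS}.
}\end{sect}

\begin{sect}{\bf Definition.\/} {\rm
We consider two moves, each applied to adjacent letters of a word and in
either direction.

\noindent
({\sc exchange}) $\ x\,y\leftrightarrow y\,z$, where $x,y,z\in S$ and $z=x*y$.

\noindent
({\sc pair move}) The insertion or deletion of $t\,t$, where $t\in S$.

\noindent
Neither move changes $a*u$. We write $u\sim v$ if $u$ and $v$ are related by
exchanges alone.
}\end{sect}

These are the crossing move and the maximum/minimum move of
\cite[Section~6]{CKS}, with the vertex colors confined to $S$. An exchange is
also known as a Hurwitz move.

\begin{sect}{\bf Lemma.\/} \label{words}
(1) For every $x\in R_n$ there is a word $w$ in the letters $0$ and $1$ with
$x*w=0$.

(2) Let $u$ be a word, and suppose that $a$ and $a*u$ are in $S$. Then $u$ is
related by exchanges and pair moves to a word $v$ such that $(a,v)$ lies on
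the palette.
\end{sect}
{\it Proof.\/}
Words modulo the two moves form a group $\Gamma$, in which each letter is an
involution. Let $\rho_0$ and $\rho_1$ be the classes of the letters $0$ and
$1$. Put $\tau=\rho_1\rho_0$ and $\rho_i=\tau^i\rho_0$ for $i\in{\bf Z}$. Then
$\rho_y\rho_x\rho_y=\rho_{2y-x}$ for all integers $x,y$.

By the first relations in (\ref{chain}) and induction, the letter $s_j$
represents $\rho_{s_j}$ for $j\le r$. The last relation gives
$\rho_0=\rho_m\rho_1\rho_m=\rho_n$, so that $\tau^n=1$. Thus $\Gamma$ is
generated by the letters $0$ and $1$, and it has at most $2n$ elements.

The group $\Gamma$ acts on $R_n$. Since $n$ is odd, the action realizes all
$2n$ maps $x\mapsto\pm x+c$. So it is faithful and transitive. This proves
(1). It also shows that the stabilizer of an element $b\in S$ has order two,
and is generated by the letter $b$.

Now let $b=a*u$. The relations (\ref{chain}) join each of $s_2,\dots,s_r$ to
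$0$ or to $1$, and they join $1$ to $0$. Hence there is a word $v_0$ such that
$(a,v_0)$ lies on the palette and $a*v_0=b$. In $\Gamma$, the word $u$ equals
either $v_0$ or $v_0\,b$. Both $(a,v_0)$ and $(a,v_0\,b)$ lie on the palette.
$\Box$

\begin{sect}{\bf Remark.\/} {\rm
Lemma~\ref{words} does not yet give an isotopy. Suppose that a pair $t\,t$ is
deleted just above the horizontal strand of $T(a,u)$ and is restored just
below it. This is a band surgery, and it may change the link. The difficulty
is a real one. The analogue of Lemma~\ref{words}~(2) holds for the set
$\{0,1,2\}$ of integers, but every link with a non-constant integer coloring
by this set is split.
}\end{sect}

\section{Passing under Cables} \label{cablesec}

In this section pairs are never created or destroyed. They are stored in a
part of the word that every color of $S$ can cross.

\begin{sect}{\bf Definition.\/} {\rm
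An element $a\in S$ {\it passes under\/} the word $u$ if there is a word
$v\sim u$ such that $(a,v)$ lies on the palette.
}\end{sect}

\begin{sect}{\bf Lemma.\/} \label{tangle}
If $a$ passes under $u$, then Reidemeister moves inside the rectangle carry
$T(a,u)$ to a tangle whose colors all lie in $S$.
\end{sect}
{\it Proof.\/}
An exchange is a crossing of two adjacent vertical strands, with its three
colors in $S$. So a sequence of exchanges from $u$ to $v$ is a braid $\beta$
colored by $S$. Insert $\beta\beta^{-1}$ in the vertical strands. The
horizontal strand lies beneath all of them, so it can be slid to the level
between $\beta$ and $\beta^{-1}$. There its colors are the shadow colors of
$(a,v)$. $\Box$

\begin{sect}{\bf Lemma.\/} \label{formal}
(1) If $a$ passes under $u$ and $u\sim u'$, then $a$ passes under $u'$.

(2) If $a$ passes under $u$, and $a*u$ passes under $u'$, then $a$ passes
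under $uu'$.

(3) If $a$ passes under $u$ and $a*u=a$, then $a\,u\sim u\,a$.
\end{sect}
{\it Proof.\/}
Statements (1) and (2) are immediate. For (3), take $v\sim u$ with $(a,v)$ on
the palette. Exchanging the first letter of $a\,v$ with each letter of $v$ in
turn gives $a\,v\sim v\,a$. $\Box$

\medskip
In the situation of (3) we say that $u$ {\it commutes\/} with $a$.

\begin{sect}{\bf Example.\/} {\rm
Let $n=7$. The color $4$ does not pass under $1\,1$, since $4*1=5\notin S$.
But $1\,1$ commutes with $2$, so that $1\,1\,2\,2\sim2\,1\,1\,2$. Beneath the
latter word the shadow colors are $4,0,2,0,4$. Thus $4$ passes under
$1\,1\,2\,2$.
}\end{sect}

\begin{sect}{\bf Definition.\/} {\rm
Let $0\le j\le r-1$. A {\it $j$-cable\/} is a word
$$\Lambda\ s_1s_1\ s_2s_2\ \cdots\ s_js_j ,$$
in which the {\it stock\/} $\Lambda$ is a concatenation of pairs $00$, $11$,
and $mm$ that contains at least one pair $mm$. A {\it cable\/} is an
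$(r-1)$-cable.

If $C$ is a $j$-cable, then $a*C=a$ for all $a$. Moreover, $00\,C$ and $11\,C$
are again $j$-cables.
}\end{sect}

\begin{sect}{\bf Lemma.\/} \label{cable}
The pairs of a stock can be put in any order by exchanges. Furthermore, the
following hold for every $j$-cable $C$.

{\rm (A$_j$)} Each of $s_0,\dots,s_{j+1}$ passes under $C$, and hence commutes
with $C$.

{\rm (B$_j$)} If $j\ge1$, then $C\,s_{j+1}s_{j+1}\sim e_je_j\,C$.
\end{sect}
{\it Proof.\/}
We have $0*1=2$, $0*m=1$, and $1*m=0$, and these colors are in $S$. So $0$
passes under each of $00$, $11$, and $mm$, while $1$ passes under $11$ and
$mm$. By Lemma~\ref{formal}~(3), the pair $mm$ commutes with $0$ and $1$, and
the pair $11$ commutes with $0$. This proves the first statement.

{\it Proof of\/} (A$_0$). We have just seen that $0$ passes under every stock.
For the color $1$, reorder the stock as $\Lambda'\,m\,m\,0\cdots0$, where
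$\Lambda'$ consists of pairs $11$ and $mm$. The exchange $m\,0\sim1\,m$ gives
$$\Lambda'\,m\,m\,0\cdots0\ \sim\ \Lambda'\,m\,1\cdots1\,m ,$$
with an even number of letters $1$ between the two displayed letters $m$. The
color $1$ passes under $\Lambda'$. Beneath $m\,1\cdots1\,m$ the shadow colors
are $1,0,2,0,\dots,2,0,1$.

Now let $j\ge1$, and assume the statements with smaller index. Write $s=s_j$,
$t=s_{j+1}$, $e=e_j$, and $C=C'\,s\,s$, where $C'$ is a $(j-1)$-cable.

{\it Proof of\/} (B$_j$). By (\ref{chain}) we have $s\,t\sim e\,s$. By
(A$_{j-1}$), every $(j-1)$-cable commutes with $s$ and with $e$. We apply this
first to $C'$ and then to $e\,e\,C'$:
$$C'\,s\,s\,t\,t\ \sim\ C'\,s\,e\,e\,s\ \sim\ s\,(e\,e\,C')\,s\ \sim\
e\,e\,C'\,s\,s .$$

{\it Proof of\/} (A$_j$). First consider the color $t$. By (A$_{j-1}$) we have
$C\sim s\,C'\,s$. Beneath the first letter, $t$ becomes $t*s=e$. The color $e$
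passes under $C'$, again by (A$_{j-1}$), and it returns to $t$ beneath the
last letter. So $t$ passes under $C$.

Next consider $s_0,\dots,s_j$. If $j=1$, then $C$ is itself a $0$-cable, and
(A$_0$) applies. If $j\ge2$, then (B$_{j-1}$) gives
$C\sim e_{j-1}e_{j-1}\,C'$. This is a $(j-1)$-cable, and (A$_{j-1}$) applies.
$\Box$

\medskip
In particular, every element of $S$ passes under every cable and commutes
with it.

\begin{sect}{\bf Lemma.\/} \label{absorb}
For each $t\in S$ there is $e\in\{0,1\}$ such that
$$u\,t\,t\,u'\,C\ \sim\ u\,u'\,e\,e\,C$$
for all words $u,u'$ and all cables $C$.
\end{sect}
{\it Proof.\/}
First we find $e$ with $t\,t\,C\sim e\,e\,C$. If $t$ is $0$ or $1$, take
$e=t$. Otherwise $t=s_{j+1}$ with $1\le j\le r-1$, and we take $e=e_j$. Write
$C=C_jw$, where $C_j$ is a $j$-cable. By (A$_j$) and (B$_j$),
$$t\,t\,C_j\,w\ \sim\ C_j\,t\,t\,w\ \sim\ e\,e\,C_j\,w .$$
The cables $C$ and $e\,e\,C$ commute with all letters. Therefore
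$$u\,t\,t\,u'\,C\ \sim\ u\,t\,t\,C\,u'\ \sim\ u\,e\,e\,C\,u'\ \sim\
u\,u'\,e\,e\,C .\quad\Box$$

\begin{sect}{\bf Proposition.\/} \label{gate}
Let $u$ be a word, and suppose that $a$ and $a*u$ are in $S$. There is an
integer $N$ such that $a$ passes under $u\,C$ for every cable $C$ whose stock
has at least $N$ pairs $00$ and at least $N$ pairs $11$.
\end{sect}
{\it Proof.\/}
By Lemma~\ref{words}, a sequence of exchanges and pair moves leads from $u$ to
a word $v$ with $(a,v)$ on the palette. Let $N$ be the length of this
sequence. We imitate it on $u\,C$ by exchanges alone.

By Lemma~\ref{absorb}, a pair can be deleted from the word at the price of
adding one pair $00$ or $11$ to the stock. To insert a pair, bring the
appropriate pair $e\,e$ to the front of the stock and read Lemma~\ref{absorb}
backwards. The stock does not run out, by the choice of $N$.

Thus $u\,C\sim v\,C'$ for some cable $C'$. Now $a$ passes under $v$, and
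$a*v\in S$ passes under $C'$. Lemma~\ref{formal} completes the proof. $\Box$

\begin{sect}{\bf Remark.\/} {\rm
The device of adding many spare letters, in order to turn an equality in a
group into a Hurwitz equivalence, is familiar from the theorem of Conway and
Parker (see the appendix of \cite{FV}). There a whole conjugacy class is
available. Here every intermediate letter has to stay in $S$, which is the
purpose of Lemma~\ref{cable}.
}\end{sect}

\section{Representing Colorings on the Palette} \label{repsec}

\begin{sect}{\bf Definition.\/} {\rm
A {\it finger\/} is obtained by dragging a short piece of an arc along a path,
using Reidemeister moves of type II. It consists of two parallel strands that
end in a {\it tip\/}. The color $x$ of the tip is unchanged when the tip is
dragged over an arc. It becomes $x*y$ when the tip is dragged under an arc
colored $y$. All colors of the original diagram remain present.
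}\end{sect}

\begin{sect}{\bf Theorem.\/} \label{main}
Let $n\ge3$ be odd, and let $D$ be a link diagram on $F$ with an effective
$n$-coloring. Then a finite sequence of Reidemeister moves carries $D$, with
its coloring, to a diagram whose colors all lie in $S$.
\end{sect}
{\it Proof.\/}
We regard the link as lying in $F\times{\bf R}$.

{\it Step 1. The roots of the cable.\/}
By Remark~\ref{generate} and the connectedness of $F$, a tip of any prescribed
color can be brought to any prescribed place. Choose a small rectangle
$B\subset F$ that misses $D$. Bring $r+2$ tips into $B$ through its bottom
side, with colors
$$0,\ 1,\ m,\ s_1,\ \dots,\ s_{r-1}$$
from left to right. The fingers are otherwise kept outside $B$. By moves of
type I, arrange that each component has an under-crossing. Call the resulting
colored diagram $D$ again.

{\it Step 2. Circles and gates.\/}
Remove from the link a short open interval of the under-strand at each
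crossing. Also remove an open interval slightly larger than each of the $r+2$
pieces in $B$. What remains projects to finitely many disjoint closed
intervals $\alpha$, each of a single color $x_\alpha$.

By Lemma~\ref{words}~(1), choose a word $w_\alpha$ in $0$ and $1$ with
$x_\alpha*w_\alpha=0$. Take thin disjoint disk neighborhoods of the intervals,
missing $B$. In the neighborhood of $\alpha$, draw concentric circles around
$\alpha$, colored from the outside inward by the letters of $w_\alpha$. Lift
the circles above the link so that they bound disjoint horizontal disks, with
inner disks higher than outer ones.

The coloring extends to the new diagram. The interval $\alpha$ now has color
$0$, and the colors outside the neighborhoods are unchanged. Indeed, a strand
that used to pass under $\alpha$ now passes beneath the word
$w_\alpha\,0\,\bar w_\alpha$, where the bar denotes reversal. This word acts
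on $R_n$ as $0*\bar w_\alpha=x_\alpha$ does.

Each interval that was removed at a crossing now runs beneath a row of
parallel strands colored $0$ or $1$. It has color $0$ at both ends. Each
interval that was removed at a tip runs beneath two such rows, one on each
side of $B$. Each of these rows leads from the color $0$ to the color of the
tip.

Enclose the rows in thin rectangles, disjoint from each other and from $B$,
and call these the {\it gates}. Every gate contains a tangle $T(a,u)$ with
$a,a*u\in S$. Outside the gates, every color is in $S$.

{\it Step 3. The cable.\/}
Choose $N$ so that Proposition~\ref{gate} applies to every gate. Let $c$ be
the number of circles. Inside $B$, draw $N+c$ parallel fingers out of the
first tip, $N+c$ out of the second, and one out of each of the others. This
creates no crossings. The fingers leave through the top of $B$, and their
strands spell the cable
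$$(00)^{N+c}\,(11)^{N+c}\ mm\ s_1s_1\cdots s_{r-1}s_{r-1}.$$

Extend the fingers side by side, above the link and above all the disks, in a
thin neighborhood of an embedded path $\gamma\subset F$. The path is
transverse to the diagram. It avoids the crossings and the gates, and it does
not return to $B$. We require that it contain the following disjoint short
segments.

\noindent
(i) For each gate, there is a segment that crosses the horizontal strand just
after it leaves the gate. The segment is directed so that this strand meets
the letters of the cable in the order written.

\noindent
(ii) For each circle, there is a segment that runs alongside the circle, just
outside it. The segment is directed so that the fingers colored $0$ face the
circle.

\noindent
Such a path is built by joining the segments one after another. This is
possible because a connected surface stays connected when finitely many
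disjoint disks are removed.

At each segment of type (ii), lead one finger of the color of the circle out
of the cable. This is either the outermost finger colored $0$, or the first
finger colored $1$, taken over the fingers colored $0$. The latter crossings
show only the colors $0,1,2$. Lower this finger to the height of the circle,
and join its tip to the circle by a short band. At the end of $\gamma$, the
remaining fingers end in tips. At most $c$ fingers are led out. So the strands
along $\gamma$ always spell a cable whose stock has at least $N$ pairs $00$
and $N$ pairs $11$.

Call the resulting diagram $D_1$. The coloring of Step~2 extends to $D_1$,
because a finger does not change the color of a strand that passes completely
beneath it, and each band joins arcs of equal color.

We claim that $D_1$ is obtained from $D$, with its coloring, by Reidemeister
moves. A finger that descends to a circle projects outside that circle and
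outside all circles within it. It stays higher than the disks of the
surrounding circles. Hence the interiors of the horizontal disks miss the link
of $D_1$. Shrink each disk into the tip of its finger, and then withdraw the
fingers into $B$. This isotopy ends at $D$. It only slides strands that lie
above $D$, and the uncovered parts of $D$ show their original colors
throughout. The claim follows.

{\it Step 4. Removal of the other colors.\/}
In $D_1$, a color outside $S$ can occur only in a gate, or on a strand where
it runs beneath the cable.

Enlarge each gate so that it includes the adjacent segment of type (i). It
then contains a tangle $T(a,uC)$, and $a$ passes under $uC$ by
Proposition~\ref{gate}. Every other passage beneath the cable, read in the
appropriate direction, is a tangle $T(a,C)$ with $a\in S$. Here $a$ passes
under $C$ by Lemma~\ref{cable}.

These tangles lie in disjoint rectangles. We apply Lemma~\ref{tangle} in each
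of them. $\Box$

\section{The Minimum Number of Colors} \label{minsec}

We use two standard facts about a classical link $L$. For a prime $q$, it has
a non-constant $q$-coloring if and only if $q$ divides $\det L$. It has a
non-constant integer coloring if and only if $\det L=0$.

The next theorem proves the conjecture of \cite{LM} and identifies the
constant in it.

\begin{sect}{\bf Theorem.\/} \label{mincol}
Let $L\subset S^3$ be a link with $\det L\ne0$, for instance a knot. Let
$n\ge2$ be any integer that is not coprime to $\det L$, and let $p$ be the
least prime that divides both. Then
$${\rm mincol}_n(L)=\lceil\log_2p\rceil+1 .$$
In particular, ${\rm mincol}_p(K)=\lfloor\log_2p\rfloor+2$ for every odd prime
$p$ and every $p$-colorable knot $K$.
\end{sect}
{\it Proof.\/}
The link has a non-constant $p$-coloring. If $p=2$, it uses two colors. If $p$
is odd, Theorem~\ref{main} gives a diagram on which it uses at most
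$\lceil\log_2p\rceil+1$ colors. Multiplication by $n/p$ turns it into a
non-constant $n$-coloring with the same number of colors.

Conversely, take a non-constant $n$-coloring with $k$ colors. After a
translation we may assume that $0$ is a color. The colors generate a
non-trivial cyclic subgroup of ${\bf Z}_n$. Map this subgroup onto ${\bf Z}_q$
for some prime $q$ that divides $n$. The result is a non-constant $q$-coloring
with at most $k$ colors. So $q$ divides $\det L$, and Lemma~\ref{lower} gives
$p\le q\le2^{k-1}$. $\Box$

\begin{sect}{\bf Scholium.\/}
Let $n\ge3$ be odd, and fix an effective $n$-coloring of a knot diagram on
$F$. The least number of colors among all colored diagrams obtained from it by
Reidemeister moves is $\lfloor\log_2n\rfloor+2$.
\end{sect}
{\it Proof.\/}
The upper bound is Theorem~\ref{main}. In an integer coloring of a knot
diagram, all colors have the same parity. A non-constant integer coloring
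could be translated and divided by a common factor so as to show both
parities. Thus all integer colorings are constant, and Lemma~\ref{lower} gives
the lower bound. $\Box$

\begin{sect}{\bf Remark.\/} {\rm
The surface $F$ is arbitrary, so the Scholium applies to virtual knots. The
hypothesis $\det L\ne0$ in Theorem~\ref{mincol} cannot be dropped: a non-split
link of determinant zero has a diagram with a non-constant integer coloring by
four colors \cite{Matsudo,ZJD}. Effective colorings for even $n$, which exist
only for links of several components, are not treated by Theorem~\ref{main}.
}\end{sect}

\begin{sect}{\bf Question.\/}
Let $X$ be a finite connected quandle. Which subsets of $X$ carry, after
Reidemeister moves, every coloring of a knot whose colors generate $X$?
\end{sect}

\end{document}
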